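\documentclass[pra,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Static Supersymmetric Giant Gravitons and BIons in type IIA PP-wave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the static D2-brane giant gravitons of the type IIA pp-wave that lie at $x^5=\dots=x^8=0$ and preserve a dynamical supersymmetry, with no ansatz for their shape or flux. They are either surfaces of revolution, governed by three explicit ordinary differential equations, or holomorphic curves on which the radius $R$ and the product $Rx^4$ are harmonic functions of the direction. This gives exact BIons of any genus, and BIons with any number of spikes in arbitrary directions. We then determine all complete solutions with bounded $Rx^4$. The compact ones are the round giant graviton and a family of tori, and the others are branched covers of a punctured disc. If such a cover has finite topology and $Rx^4$ has a limit along each end, the relation $Rx^4=-q$ of Chen and Shao holds at every point, and the magnetic flux $q$ cannot vanish.
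\end{abstract}

\maketitle

\section{Introduction}

A graviton moving in $AdS\times S$ can expand into a spherical brane, as McGreevy, Susskind and Toumbas discovered \cite{mst}. Such giant gravitons survive the Penrose limit, and in the M-theory pp-wave they are the vacua of the BMN matrix model \cite{bmn,dsv}. Reducing this wave on a spacelike circle gives a type IIA background with 24 supersymmetries, eight of which are dynamical \cite{sy,hs}. Chen and Shao \cite{cs} showed that a round D2-brane of radius $R$ and magnetic flux $q$ preserves these eight when it sits at
\begin{equation}\label{rel}
Rx^4=-q .
\end{equation}
Matrix descriptions of this brane are given in \cite{dms,cs,lr}. Chen and Shao also studied an axially symmetric brane at $x^4=0$ with electric flux only. By solving its BPS equation approximately near the axis, they found a BIon spike \cite{cm}.

Several other non-spherical giant gravitons are known. Mikhailov \cite{mik} and Bak, Kim and Lee \cite{bkl} constructed rotating membranes in the M-theory pp-wave from a holomorphic function, and the latter authors obtained all genera. These membranes preserve the supercharges with $\gamma_3\epsilon=\pm\epsilon$ and do not wind the type IIA circle. Spikes on the type IIB giant graviton were studied in \cite{ssj}, and a double spike was found in \cite{as}. Its purely electric D2-brane version appears in \cite{aa}. Nishioka and Takayanagi \cite{nt} found exact axially symmetric double spikes and tori in $AdS_4\times CP^3$ that carry both fluxes. To our knowledge, the static supersymmetric D2-branes of the IIA pp-wave have not been classified, and no exact solution with spikes in general position has been given.

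In this paper we allow arbitrary shape, topology and worldvolume flux, and an arbitrary dynamical supercharge. Like \cite{cs}, we treat the brane as a classical probe at $x^5=\dots=x^8=0$. We obtain three results.
\begin{enumerate}
\item A static supersymmetric giant graviton is either a holomorphic curve or a surface of revolution obeying (\ref{ode}) below. In the first case (\ref{rel}) is replaced by the exact linear equations
\begin{equation}\label{main}
\Delta_{S^2}R=0,\qquad \Delta_{S^2}(Rx^4)=0 .
\end{equation}
\item All complete solutions with bounded $Rx^4$ can be listed. They are the round giant graviton, a family of tori, and BIons described by proper holomorphic maps to a punctured disc. Every genus occurs.
\item On such a BIon, if the topology is finite and $Rx^4$ has a limit along each end, then (\ref{rel}) holds pointwise with $q\neq0$, although $R$ takes all positive values.
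\end{enumerate}
Our method borrows two ideas. The completion of squares follows \cite{bak,bkl}. Linearizing a membrane equation by taking target coordinates as independent variables goes back to Ward \cite{ward}, and has been used on this pp-wave in \cite{bkl,kss}.

Section II sets up the BPS equations for a general supercharge. Sections III and IV treat the two families of static solutions. Section V contains the global classification, and Section VI gives examples and their interpretation. The spinor algebra is collected in the appendix.

\section{BPS equations on IIA pp-wave}

Put $m=\mu/3>0$, $t=x^+$ and $\lambda=2\pi l_s^2$. Write $(x^1,x^2,x^3)=R\hat x$, with polar angles $\theta,\phi$, and let $z=x^3$ and $\rho=R\sin\theta$. At $x^5=\dots=x^8=0$ the background is
\begin{equation}
ds^2=-2dt\,dx^--m^2\big(R^2+(x^4)^2\big)dt^2+\sum_{I=1}^4(dx^I)^2,\qquad F_{+123}=3m,\quad F_{+4}=-m .
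\end{equation}
A D2-brane with flux is equivalent to an M2-brane in the eleven-dimensional lift, with the gauge field dual to $x^9\sim x^9+2\pi R_c$ \cite{town}. The lifted metric is
\begin{equation}\label{lift}
ds_{11}^2=-2dt\,dx^--m^2R^2dt^2+2mx^4dx^9dt+dx^Idx^I ,
\end{equation}
where from now on $I,J\in\{1,2,3,4,9\}$.

Throughout, a \emph{brane} is a smooth M2-brane whose slice $\Sigma$ at fixed $t$ is a connected oriented surface immersed by the five $x^I$. We assume that $R>0$, that $\hat x$ is not constant, and that $x^-$ is single valued. We call the brane \emph{static} if it is invariant under $\partial_++a_0\partial_9$ for some constant $a_0$. This says that the D2-brane and its flux do not depend on $t$.

We use the lightcone formulation \cite{dhn,dsv}. Let $D_t$ be the worldvolume vector orthogonal to $\Sigma$ with $D_tt=1$. Let the two-form $T_2\sigma$ be the density of lightcone momentum, and define $\{f,g\}\sigma=df\wedge dg$. Set
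\begin{equation}
P_I=D_tx^I+mx^4\delta_I^9,\qquad G^{IJ}=\{x^I,x^J\}-m\,\varepsilon^{IJK}x^K ,
\end{equation}
where $\varepsilon^{123}=1$ and $\varepsilon^{IJK}$ vanishes if an index is 4 or 9. The Hamiltonian is
\begin{equation}
H=T_2\int_\Sigma{\cal H}\,\sigma,\qquad {\cal H}=\tfrac12D_tx^ID_tx^I+\tfrac14G^{IJ}G^{IJ},
\end{equation}
and $x^-$ is fixed by the constraints
\begin{align}
dx^-&=\Pi\equiv P_Idx^I ,\label{gauss}\\
D_tx^-&=\tfrac12D_tx^ID_tx^I+mx^4D_tx^9-\tfrac12m^2R^2+\tfrac14\{x^I,x^J\}\{x^I,x^J\}.\label{xminus}
\end{align}
The field strength of the D2-brane is proportional to the conserved current of momentum along $x^9$:
\begin{equation}\label{Fdef}
\lambda F|_\Sigma=-P_9\,\sigma,\qquad \lambda\,\iota_{D_t}F=-\{x^9,x^I\}\,dx^I .
\end{equation}
The D0-brane charge is $\frac1{2\pi}\int_\Sigma F$. The winding number of $x^9$ around a closed curve counts the fundamental strings passing through it.

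As shown in the appendix, each dynamical Killing spinor selects a unit vector in $\mathbb R^5$. After an $SO(3)$ rotation this vector is
\begin{equation}\label{nu}
\nu=c\,e_3+s\,(\cos\beta\,e_4+\sin\beta\,e_9),\qquad c=\cos\alpha,\quad s=\sin\alpha,\quad 0\le\alpha\le\tfrac\pi2 .
\end{equation}
We introduce the orthonormal coordinates $(x^1,x^2,U,v,Y)$ by
\begin{equation}
u=x^4\cos\beta+x^9\sin\beta,\qquad v=x^9\cos\beta-x^4\sin\beta,\qquad Y=cz+su,\qquad U=sz-cu ,
\end{equation}
and the vector $V=mc\,(-x^2,x^1,0,0,0)$. The supersymmetry is preserved if and only if
\begin{equation}\label{vel}
D_tx^I=\{Y,x^I\}+V^I
\end{equation}
and
\begin{equation}\label{sd}
\begin{split}
{\cal B}_1&\equiv\{x^2,U\}+\{x^1,v\}-msx^1=0,\\
{\cal B}_2&\equiv\{U,x^1\}+\{x^2,v\}-msx^2=0,\\
{\cal B}_3&\equiv\{x^1,x^2\}+\{U,v\}-mz=0 .
\end{split}
\end{equation}
These conditions depend only on $\nu$, so every solution preserves at least four supercharges.

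We need two consequences of them. Both use the identity
\begin{equation}\label{pl}
\{x^2,U\}\{x^1,v\}+\{U,x^1\}\{x^2,v\}+\{x^1,x^2\}\{U,v\}=0 ,
\end{equation}
which holds for any four functions on a surface.

First, (\ref{sd}) and (\ref{pl}) show that the squares of the six brackets among $x^1,x^2,U,v$ add up to $m^2(s^2\rho^2+z^2)$. Inserting this and (\ref{vel}) into (\ref{gauss}) and (\ref{xminus}) gives
\begin{equation}
D_tx^--\{Y,x^-\}=\tfrac12V^IV^I-\tfrac12m^2c^2\rho^2=0 .
\end{equation}
Hence the worldvolume vector $D_t-\{Y,\cdot\}$ equals the Killing vector
\begin{equation}\label{K}
K=\partial_++mc\,\partial_\phi .
\end{equation}
A supersymmetric brane therefore rotates rigidly, and it is automatically static if $c=0$.

Second, we complete the squares in ${\cal H}$ for an arbitrary configuration. By (\ref{pl}) the cross terms, multiplied by $\sigma$, are
\[
dY\wedge(\Pi-mx^4dx^9)+V^IP_I\,\sigma+m\,(sR\,dR-cz\,du)\wedge dv .
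\]
Since $du\wedge dx^9=dx^4\wedge dv$ and $du\wedge dv=dx^4\wedge dx^9$, we obtain
\begin{equation}\label{bog}
\begin{split}
{\cal H}\sigma={}&\tfrac12\Big(\big|D_tx-\{Y,x\}-V\big|^2+\sum_i{\cal B}_i^2\Big)\sigma+dY\wedge\Pi+V^IP_I\,\sigma\\
&+m\,d\Big[\tfrac s2\big(R^2-(x^4)^2\big)dv-c\,z\,x^4dx^9\Big].
\end{split}
\end{equation}

This identity shows that the BPS equations and (\ref{gauss}) imply the equations of motion. Vary $(x,P)$ with compact support around a solution of (\ref{gauss}), (\ref{vel}) and (\ref{sd}). The squares and the exact form do not contribute, and $\int d\,\delta Y\wedge\Pi=0$ because $\Pi$ is closed. What remains is the variation of $T_2\int P_I(\{Y,x^I\}+V^I)\sigma$, with the function $Y$ on $\Sigma$ held fixed. This functional generates the reparametrization $\{Y,\cdot\}$ together with the rotation $mc\,\partial_\phi$. So the rigidly rotating configuration solves Hamilton's equations.

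\section{Giant gravitons from holomorphic curves}

We begin with $c=0$, so that $Y=u$ and $U=z$. The angles $\beta=0,\pi$ give the supercharges of the BIon in \cite{cs}. Equations (\ref{sd}) become
\begin{equation}
\tfrac12\varepsilon^{ijl}dx^j\wedge dx^l+dx^i\wedge dv=mx^i\sigma,\qquad i=1,2,3 .
\end{equation}
Let $\Omega=\sin\theta\,d\theta\wedge d\phi$. The components along $\hat x$ and orthogonal to it are
\begin{equation}\label{split}
R^2\Omega+dR\wedge dv=mR\,\sigma,\qquad dR\wedge(\hat x\times d\hat x)-dv\wedge d\hat x=0 .
\end{equation}
In the frame $e_\theta,e_\phi$ the second equation reads $(dR+i\,dv)\wedge(d\theta+i\sin\theta\,d\phi)=0$. Equivalently,
\begin{equation}\label{hol}
d\omega\wedge d\zeta=0,\qquad \omega\equiv R+iv,\quad \zeta\equiv e^{i\phi}\tan\tfrac\theta2 .
\end{equation}
By the first equation of (\ref{split}), near each point at least one of $\omega$ and $\zeta$ is an orientation preserving local coordinate. By (\ref{hol}), the other is a holomorphic function of it. So $\Sigma$ is a Riemann surface on which $\omega$ is holomorphic and $\zeta$ is meromorphic, with no common critical point. Conversely, any such pair with $R>0$ solves (\ref{sd}), with $\sigma$ defined by (\ref{split}). In terms of the Hodge star of $\Sigma$ we have $*dR=dv$ and $*dv=-dR$.

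It remains to impose (\ref{gauss}). The metric $dx^idx^i+dv^2=|d\omega|^2+R^2ds^2_{S^2}$ is conformal, and its area form is $mR\,\sigma$. Therefore, for any function $f$,
\begin{equation}\label{star}
\{f,x^i\}dx^i+\{f,v\}dv=mR*df .
\end{equation}
With (\ref{vel}) this gives
\begin{equation}\label{Pi}
\Pi=mR*du+mx^4dx^9 .
\end{equation}
Using $dx^4\wedge dx^9=du\wedge dv=d(u*dR)$, we find
\begin{equation}
d\Pi=m\,d*d(Ru).
\end{equation}
So the constraint says that $Ru$ is harmonic. The function $Rv=\frac12{\rm Im}\,\omega^2$ is harmonic as well, and hence so is $Rx^4=Ru\cos\beta-Rv\sin\beta$. Its conjugate follows from (\ref{Pi}):
\begin{equation}\label{conj}
*d(Rx^4)=\frac{\cos\beta}{m}\,\Pi+\sin\beta\,(R\,dR-x^4dx^4).
\end{equation}
Thus
\begin{equation}\label{eta}
\eta\equiv Rx^4+i\Big[\frac{\cos\beta}{m}\,x^-+\frac{\sin\beta}{2}\big(R^2-(x^4)^2\big)\Big]
\end{equation}
is holomorphic. When $\cos\beta\ne0$ the steps can be reversed, so that any holomorphic $\eta$ determines $x^4$, $x^9$ and $x^-$ solving the constraint.

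We have obtained the general local solution. \emph{A brane preserves the supercharges with $c=0$ if and only if $\zeta$ and $R+iv$ are holomorphic, $Ru$ is harmonic, and $dx^-$ is given by (\ref{Pi}).} Away from isolated points $\zeta$ is a coordinate, and there $R$ and $Rx^4$ satisfy (\ref{main}). No expansion in the fluxes or in the deformation of the sphere has been made.

To find the flux we use (\ref{Fdef}) and $\partial_+=D_t-\{u,\cdot\}$. The contraction of $\{u,\cdot\}$ with $\sigma$ is $-du$, so (\ref{star}) gives $\lambda\,\iota_{\partial_+}F=-mR*dx^9-mx^4du$. Also $P_9\sigma=dx^4\wedge dv+mx^4\sigma$. Substituting (\ref{split}) and (\ref{Pi}), we get
\begin{equation}\label{F}
\lambda F=-Rx^4\,\Omega-\frac1R\,d(Rx^4)\wedge dv+dt\wedge\big[m\cos\beta\,(R\,dR-x^4dx^4)-\sin\beta\,dx^-\big].
\end{equation}
For $\eta=-q$ and $\cos\beta\neq0$ this reduces to
\begin{equation}\label{Fq}
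Rx^4=-q,\qquad \lambda F=q\,\Omega+\frac{m}{\cos\beta}\,dt\wedge(R\,dR-x^4dx^4).
\end{equation}
Constant $R$ is the solution of \cite{cs}, but $R$ may now be any positive harmonic function.

As a check, take $\beta=0$ and insert (\ref{Fq}) directly into the Born--Infeld action. With $h=1+q^2/R^4$ we have $G_{tt}=-m^2R^2h$, the spatial metric $R^2ds^2_{S^2}+h\,dR^2$, and the electric field $mRh\,dR$. The gradient terms cancel in the determinant, leaving
\[
\sqrt{-\det(G+\lambda F)}=mR^3h .
\]
The electric displacement is then proportional to $\nabla_{S^2}R$, and the Gauss law of the D2-brane is the first equation of (\ref{main}).

\section{Giant gravitons with axial symmetry}

Now let $c\ne0$. A static brane is tangent both to (\ref{K}) and to $\partial_++a_0\partial_9$. So $\Sigma$ is tangent to
\begin{equation}
\xi=\partial_\phi+w\,\partial_9
\end{equation}
for some constant $w$, and the D2-brane is a surface of revolution. The vector $\xi$ is an isometry of (\ref{lift}) that preserves $t$ and $\partial_-$, so it preserves $\sigma$. Where $\rho\neq0$ we can therefore write $\sigma=dp\wedge d\phi$ locally, with $\rho$, $z$, $x^4$, $x^-$ and $x^9-w\phi$ depending only on $p$. Put
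\[
w_1=w\cos\beta,\qquad w_2=w\sin\beta,\qquad \Lambda=w_1^2+c^2w_2^2 .
\]
Then $\partial_\phi v=w_1$, $\partial_\phi U=-cw_2$ and $\partial_\phi Y=sw_2$. A prime will denote $d/dp$.

The combination ${\cal B}_1+i{\cal B}_2=0$ gives the first two of the following equations, and ${\cal B}_3=0$ then gives the third:
\begin{equation}\label{ax1}
U'=w_1\frac{\rho'}{\rho}-ms,\qquad v'=cw_2\frac{\rho'}{\rho},\qquad (\rho^2+\Lambda)\frac{\rho'}{\rho}=m(z+sw_1).
\end{equation}
Since $x^-$ does not depend on $\phi$, we also need $\Pi(\xi)=0$. Here $\{Y,x^I\}=Y'\partial_\phi x^I-sw_2\,x^{I\prime}$, and (\ref{ax1}) gives $x^{I\prime}\partial_\phi x^I=sw_2(Y'+mc)$. The condition becomes
\begin{equation}\label{ax2}
(\rho^2+\Lambda)\,Y'=-m\,(c\rho^2+wx^4-s^2c\,w_2^2).
\end{equation}

Let a dot denote $d/d\tau=m^{-1}(\rho^2+\Lambda)\,d/dp$, and set $a=sw_1$ and $b=cw$. Returning to the original coordinates through $z=cY+sU$ and $u=sY-cU$, we find
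\begin{equation}\label{ode}
\dot\rho=(z+a)\rho,\qquad \dot z=az-bx^4-\rho^2,\qquad \dot x^4=-ax^4-bz ,
\end{equation}
together with $\dot x^9=sw_2(b-x^4)$. Conversely, for any solution of these equations $\Pi$ is a function of $p$ times $dp$. It is therefore closed, and it determines $x^-$. Wherever the resulting surface is immersed, it is a static supersymmetric brane.

The points with $\rho=0$ add nothing new. Note that $\rho\not\equiv0$, because $\hat x$ is not constant. If $w\ne0$, then $\xi$ has no zeros and $\Lambda>0$. So (\ref{ax1}) bounds $\rho'/\rho$ locally, and $\rho$ never vanishes. If $w=0$, the points with $\rho=0$ are the isolated zeros of a Killing field. In that case (\ref{ode}) makes $R$, $x^4$ and $x^9$ constant, and the brane is a piece of the round sphere.

This proves the first result. \emph{Every static brane that preserves a dynamical supersymmetry is either one of the holomorphic solutions of Section III or a surface of revolution obeying (\ref{ode}).}

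For $\alpha=0$ we have $a=0$ and $b=w$, and (\ref{ode}) integrates to
\begin{equation}\label{torus}
x^4=-w\log\frac{\rho}{\rho_0},\qquad R^2-(x^4)^2=C,\qquad x^9=w\phi,\qquad x^-={\rm const}.
\end{equation}
The profile is $z^2=C-\rho^2+w^2\log^2(\rho/\rho_0)$. If $w^2>2e\rho_0^2$, the right side has a nondegenerate local maximum. Choosing $C$ so that this maximum is small and positive, and taking $w\in R_c\mathbb Z$, we obtain a torus. These tori are the plane wave counterparts of those in \cite{nt}.

\section{Complete giant gravitons}

We call a brane \emph{complete} if the map $(x^1,\dots,x^4):\Sigma\to\mathbb R^4$ is proper, so that the brane has no edge at finite distance. In this section we find all complete static supersymmetric branes on which $Rx^4$ is bounded.

Suppose first that $\Sigma$ is compact. Since $x^-$ is single valued, integrating (\ref{bog}) gives $H\geq mJ\cos\alpha$ for every $\alpha$, where $J=T_2\int(x^1P_2-x^2P_1)\sigma$. Equality holds for the preserved supercharge. If that supercharge has $\alpha\neq0$, then $H=mJ\cos\alpha$, $H\ge mJ$ and $H\geq0$ together force $H=0$. The brane then preserves all eight supercharges, and Section III applies. The harmonic functions $R$ and $Rx^4$ are constant, and $m\sigma=R\,\Omega$ shows that $\zeta$ is an unbranched covering of the sphere. This is the round giant graviton. If instead $\alpha=0$, the brane is round for $w=0$. For $w\ne0$ it carries the nowhere vanishing vector $\xi$, so it is a torus of the form (\ref{torus}).

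Now suppose that $\Sigma$ is not compact. We first exclude $c\ne0$. The case $w=0$ has constant $R$ and $x^4$, which would make a complete brane compact. So we may assume $b\ne0$. From (\ref{ode}),
\begin{equation}\label{growth}
\Big|\frac{d}{d\tau}\log\big(R^2+(x^4)^2\big)\Big|\le2(|a|+|b|),\qquad \frac{d}{d\tau}\log\tan\frac\theta2=R+\frac{bx^4}{R}.
\end{equation}
By the first relation and completeness, the flow in $\tau$ exists on $\Sigma$ for all $\tau$. Start it at a point with $R^2+(x^4)^2=L^2$, where $L$ can be taken arbitrarily large. For $0\le\tau\le1$ this quantity stays of order $L^2$. As $Rx^4$ is bounded, one of two cases holds on the whole interval.
\begin{itemize}
\item $|x^4|$ is of order $L$ and $R=O(1/L)$. Then $\dot z=-bx^4+O(1/L)$, so $z$ changes by an amount of order $L$. This contradicts $R=O(1/L)$.
\item $R$ is of order $L$ and $x^4=O(1/L)$. By the second relation in (\ref{growth}), $|\cos\theta|\le\frac12$ at most on one subinterval of length $O(1/L)$. So on some subinterval of length $\frac13$, $z$ has a fixed sign and $|z|\ge R/2$. There $\dot x^4=-bz+O(1/L)$, which contradicts $x^4=O(1/L)$.
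\end{itemize}
Hence $c=0$, and the brane is holomorphic.

Since $Rx^4$ is bounded, $x^4$ is bounded on each set $R_1\le R\le R_2$ with $R_1>0$, and completeness makes this set compact. So $R$ is a nonconstant harmonic function that maps $\Sigma$ properly to $(0,\infty)$. The integral of $dv=*dR$ over a regular level set of $R$ is nonzero. On the other hand, all periods of $dv$ lie in $2\pi R_c\cos\beta\,\mathbb Z$. Therefore $\cos\beta\neq0$, and
\begin{equation}\label{B}
B=e^{-(R+iv)/\kappa},\qquad \kappa=R_c|\cos\beta| ,
\end{equation}
is a single valued proper holomorphic map to the punctured disc $0<|B|<1$. Such a map is a branched covering of some finite degree $n$. The total winding of $x^9$ around a level set of $R$ is $\pm n$, so $n$ is the number of strings.

Conversely, choose $\beta$ with $\cos\beta\ne0$ and the following data on a connected Riemann surface $\Sigma$:
\begin{enumerate}
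\item[(i)] a proper holomorphic map $B$ to the punctured unit disc;
\item[(ii)] a nonconstant meromorphic function $\zeta$ that has no critical point in common with $B$;
\item[(iii)] a holomorphic function $\eta$ with bounded real part, such that $|{\rm Re}\,\eta|/\log(1/|B|)\to\infty$ as $|B|\to1$.
\end{enumerate}
Then (\ref{B}) defines $R$ and $v$, and (\ref{eta}) defines $x^4$ and $x^-$. The coordinate $x^9=(v+x^4\sin\beta)/\cos\beta$ is well defined modulo $2\pi R_c$. By Section III the brane is static and supersymmetric. We have $R\to\infty$ as $B\to0$. The limit in (iii) says that $|x^4|\to\infty$ as $R\to0$, which is exactly what completeness requires.

This proves the second result. \emph{The complete static supersymmetric branes with bounded $Rx^4$ are the round giant graviton, the tori (\ref{torus}), and the branes defined by the data (i)--(iii).} We refer to the last class as BIons.

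Next let a BIon have finite topology. Consider the part $\Sigma'$ between two regular levels of $R$. By the Riemann--Hurwitz formula, its Euler number is minus the number of branch points of $B$ that it contains. By the maximum principle, its complement has no relatively compact component, so its first Betti number is at most that of $\Sigma$. Hence $B$ has finitely many branch points, and it is an unbranched covering near $|B|=0$ and near $|B|=1$. It follows that $\Sigma$ is the interior of a compact bordered Riemann surface $\overline\Sigma$ with the zeros of $B$ removed. The punctures are spikes, on which $R\to\infty$. The boundary circles are tubes, on which $R\to0$ and $|x^4|\to\infty$.

Since ${\rm Re}\,\eta$ is bounded, $\eta$ extends holomorphically over the punctures. Suppose that $Rx^4$ tends to a constant $h_l$ along the $l$-th tube. By Schwarz reflection $\eta$ extends across the corresponding circle $C_l$. Because ${\rm Im}\,\eta$ is single valued,
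\begin{equation}
\int_{\overline\Sigma}d({\rm Re}\,\eta)\wedge *\,d({\rm Re}\,\eta)=\sum_lh_l\oint_{C_l}d({\rm Im}\,\eta)=0 .
\end{equation}
So $Rx^4$ equals a constant $-q$, and (iii) requires $q\ne0$. The flux is then given by (\ref{Fq}).

This proves the third result. \emph{If a BIon has finite topology and $Rx^4$ has a limit along each end, then $Rx^4=-q$ everywhere, its magnetic flux is $q\,\Omega/\lambda$, and $q\neq0$.}

\section{Giant gravitons with many spikes}

We now give examples, taking $\beta=0$ and $\eta=-q\ne0$. Choose distinct directions $\hat x_j$ and nonzero integers $n_j$ with $\sum_jn_j=0$. Taking $B$ proportional to $\prod_j(\zeta-\zeta_j)^{n_j}$ gives
\begin{equation}\label{hedgehog}
R=R_0-R_c\sum_jn_j\log|\hat x-\hat x_j|,\qquad x^4=-\frac qR ,
\end{equation}
on the region of the sphere where $0<R<\infty$. For large $R_0$ this region is the sphere minus the points with $n_j>0$ and minus one small disc around each point with $n_j<0$. The brane is smooth, embedded and complete, and it is nearly round away from the points $\hat x_j$. Each positive $n_j$ gives an outward spike of $n_j$ strings. Each negative $n_j$ gives an inward spike, which turns as it nears the centre and leaves along the $x^4$ axis. The directions and charges are arbitrary, apart from the condition that the charges sum to zero.

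The cross section of a tube is arbitrary too, as for supertubes \cite{mnt}. Take any Jordan domain on the sphere of directions, and let $B$ be its Riemann map composed with a finite Blaschke product. The zeros of the product place spikes at any chosen points of the domain. The tube approaches the boundary curve of the domain, scaled by $R=|q/x^4|$.

Every genus occurs. By a theorem of Ahlfors \cite{ahl}, the interior of any compact bordered Riemann surface admits a proper holomorphic map $B$ onto the unit disc. By a theorem of Gunning and Narasimhan \cite{gn}, any open Riemann surface has a holomorphic function without critical points. We apply the latter to a slightly larger surface to get $\zeta$, and we remove the zeros of $B$. Since $d\zeta\ne0$, the resulting D2-brane is immersed in ten dimensions as well as in eleven.

The BIon of \cite{cs} is the axially symmetric case with $q=0$. In our coordinates its BPS equation is $d\rho/dz=(D-z)\rho/(\rho^2+Dz)$, where $D$ is the electric displacement. Direct substitution shows that the exact solution is
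\begin{equation}
R=R_0+D\log\cot\frac\theta2 .
\end{equation}
Besides the outward spike, this surface has an inward one, which ends in a cone at the origin where $G_{tt}=0$. A magnetic flux leaves $R(\theta)$ unchanged and sends the tip of the cone to $|x^4|=\infty$. Indeed (\ref{rel}) gives $-G_{tt}=m^2(R^2+(x^4)^2)\ge2m^2|q|$. So (\ref{rel}) has a second role besides fixing the position of a sphere: it describes the hyperbola along which the string charge leaves the brane.

All solutions with $c=0$ minimize the energy. Integrating (\ref{bog}) over a compact region gives
\begin{equation}
H\ge T_2\oint\Big[\frac m2\big(R^2-(x^4)^2\big)dv-x^-du\Big],
\end{equation}
with equality on the solutions. Hence no deformation with compact support and the same $\sigma$ can lower $H$. In (\ref{hedgehog}), an outward spike cut off at a large radius $R_*$ contributes $n_jT_fmR_*^2/2$ to leading order, where $T_f=2\pi R_cT_2$. This is the energy of $n_j$ radial fundamental strings.

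Finally, if a BIon obeying (\ref{Fq}) covers a finite solid angle ${\cal A}=\int\Omega$, its D0-brane charge $N$ satisfies
\begin{equation}
Rx^4=-\frac{2\pi\lambda N}{\cal A}.
\end{equation}
For ${\cal A}=4\pi$ this is the formula $Rx^4=-\lambda N/2$ of \cite{cs}. Their fuzzy sphere algebra also persists at the classical level. Define the D0-brane bracket by $\{f,g\}_F\,F=df\wedge dg$ on $\Sigma$. Then $S^i=-x^4x^i/\lambda=q\hat x^i/\lambda$ obeys $\{S^i,S^j\}_F=\varepsilon^{ijl}S^l$, even though $x^4$ is no longer constant.

\section{Conclusions and discussions}

We have classified the static supersymmetric giant gravitons of the IIA pp-wave at $x^5=\dots=x^8=0$. Those without axial symmetry are all holomorphic curves, on which $R$ and $Rx^4$ are harmonic. The round giant graviton and the BIon of \cite{cs} are the two simplest members of this family. The general member carries both fluxes and can have any number of spikes, tubes and handles. For complete BIons of finite topology on which $Rx^4$ has a limit along each end, the relation $Rx^4=-q$ survives without correction.

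Our analysis is classical and neglects the backreaction of the brane. It does not cover branes that extend in $x^5,\dots,x^8$, contain the direction $\partial_-$, pass through $R=0$, or lie over a single ray in $\mathbb R^3$. For $0<\alpha<\pi/2$ we have reduced the static problem to (\ref{ode}) but have not integrated it in closed form. The bracket relation at the end of Section VI suggests that the solutions (\ref{hedgehog}) have noncommutative versions built from D0-branes. Their construction remains open.

\appendix
\section{Type IIA pp-wave and the supersymmetry condition}

Let $\gamma_1,\dots,\gamma_9$ be real symmetric $16\times16$ gamma matrices. In the usual coordinates $X^A$ of the M-theory pp-wave, the dynamical supersymmetries act on the fermions of the lightcone membrane as \cite{bmn,dsv,bkl}
\begin{equation}
\delta\psi=\Big(D_tX^A\gamma_A-\tfrac12\{X^A,X^B\}\gamma_{AB}+m\sum_{A=1}^3X^A\gamma_A\gamma_{123}-\frac m2\sum_{A=4}^9X^A\gamma_A\gamma_{123}\Big)e^{-\frac{mt}4\gamma_{123}}\epsilon ,
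\end{equation}
where $\epsilon$ is constant. The orientation is chosen so that the vacuum sphere obeys $\{X^1,X^2\}=mX^3$. The metric (\ref{lift}) results from the change of coordinates \cite{hs}
\begin{equation}
X^4+iX^9=e^{imt/2}(x^4+ix^9),\qquad X^-=x^--\tfrac m2x^4x^9 .
\end{equation}
At $x^5=\dots=x^8=0$ this gives
\begin{equation}
e^{\frac{mt}4\gamma_{49}}\delta\psi=\Big(D_tx^I\gamma_I-\tfrac12G^{IJ}\gamma_{IJ}+\frac m2(x^4\gamma_4+x^9\gamma_9)(\gamma_{49}-\gamma_{123})\Big)e^{\frac{mt}4(\gamma_{49}-\gamma_{123})}\epsilon .
\end{equation}
The eight dynamical supersymmetries of the IIA background are those for which $x^9$ does not appear undifferentiated, namely those with $\gamma_{123}\epsilon=\gamma_{49}\epsilon$. A brane preserves such a supersymmetry if and only if
\begin{equation}\label{susy}
\big(D_tx^I\gamma_I-\tfrac12G^{IJ}\gamma_{IJ}\big)\epsilon=0 .
\end{equation}

The five $\gamma_I$ preserve this eight-dimensional space of spinors. They generate the action of $Spin(5)\cong Sp(2)$ on it, which is transitive on the unit sphere. Hence every unit spinor obeys $\nu^I\gamma_I\epsilon=-\epsilon$ for some unit vector $\nu$, and each $\nu$ corresponds to a four-dimensional space of spinors.

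Take $\nu$ as in (\ref{nu}), so that $\gamma_Y\epsilon=-\epsilon$. We have $\gamma_{49}=\gamma_u\gamma_v$ and $\gamma_3\gamma_u=\gamma_U\gamma_Y$. Multiplying $\gamma_{123}\epsilon=\gamma_{49}\epsilon$ by $\gamma_u$ therefore gives $\gamma_{12}\gamma_U\epsilon=\gamma_v\epsilon$, and so
\begin{equation}
\gamma_{2U}\epsilon=\gamma_{1v}\epsilon,\qquad \gamma_{U1}\epsilon=\gamma_{2v}\epsilon,\qquad \gamma_{12}\epsilon=\gamma_{Uv}\epsilon .
\end{equation}
With $M$ running over $1,2,U,v$, the left side of (\ref{susy}) becomes
\begin{equation}
-D_tY\,\epsilon+(D_tx^M-G^{YM})\gamma_M\epsilon-(G^{2U}+G^{1v})\gamma_{2U}\epsilon-(G^{U1}+G^{2v})\gamma_{U1}\epsilon-(G^{12}+G^{Uv})\gamma_{12}\epsilon .
\end{equation}
The eight spinors appearing here are orthonormal, so each coefficient must vanish. Since $G^{YI}=\{Y,x^I\}+V^I$, the first five coefficients give (\ref{vel}). The last three are ${\cal B}_1$, ${\cal B}_2$ and ${\cal B}_3$, which gives (\ref{sd}).

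\end{document}
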